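\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\newtheorem*{restated}{Theorem~\ref{thm:main}}

\newcommand{\cp}{\,\square\,}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{A short proof that a well-covered Cartesian product\\ has a well-covered factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is called well-covered when its maximal independent sets all have one size.
Hartnell and Rall showed that a well-covered Cartesian product of two graphs has a
well-covered factor. We give a short proof of their theorem that uses one lemma about
the factors and one exchange in the product.
\end{abstract}

{\small {\bf Keywords:} well-covered graph, Cartesian product, independent set, exchange}\\
\indent {\small {\bf AMS subject classification: 05C69, 05C76}}

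\section{Introduction}

Following Plummer~\cite{p1970}, a graph is {\it well-covered} if no two of its maximal
independent sets differ in size. To show that a graph is not well-covered it is thus enough
to find a maximal independent set and a larger independent set. Background on these graphs
can be found in the surveys~\cite{h1999,p1993}.

The study of well-covered products began with Topp and Volkmann~\cite{tv1992}, who left
the following problem open.

\begin{ques}[\cite{tv1992}] \label{ques:1}
Can a Cartesian product of two graphs be well-covered although neither factor is?
\end{ques}

Fradkin~\cite{f2009} ruled this out for triangle-free factors, and Hartnell and
Rall~\cite{hr2013} ruled it out in general. Our purpose is to give a simpler proof of
their result.

\begin{thm}[\cite{hr2013}] \label{thm:main}
If neither of the graphs $G$ and $H$ is well-covered, then $G\cp H$ is not well-covered.
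\end{thm}

The only earlier proof we know is the original one; later work such as~\cite{hrw2017,mvz2026}
quotes the theorem from~\cite{hr2013}. That proof divides according to whether a factor has an
{\it isolatable} vertex, that is, a vertex which is all that remains after the closed
neighborhood of some independent set is deleted. If one does, two maximal independent sets of
the product are built by nested extensions. If neither does, a second construction, based on
Fradkin's greedy independent decompositions, shows that in one factor disjoint maximal
independent sets have equal size. A lemma on cliques and an extremal argument then show that
this factor is well-covered.

The proof below treats all pairs of factors by one construction, and it needs neither
isolatable vertices nor greedy decompositions. Nor is there any set whose maximality has to be
verified. We do keep two ideas from~\cite{hr2013}. One is to compare the two ``diagonals'' of a
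$2\times2$ array of product sets; there they are parts of the diagonal sets of~\cite{f2009}.
The other is to choose an extremal pair of maximal independent sets, although our choice and
its use are different. The new step is Lemma~\ref{lem:split}, which makes it possible to
compare the diagonals even when the maximal independent sets of the factors overlap.

Section~\ref{sec:defs} contains the notation and this lemma, and Section~\ref{sec:main}
contains the proof of Theorem~\ref{thm:main}. No outside result is used.

\section{Definitions} \label{sec:defs}

All graphs are finite and simple. The {\it Cartesian product} $G\cp H$ has vertex set
$V(G)\times V(H)$. The neighbors of $(g,h)$ are the vertices $(g',h)$ with $gg'\in E(G)$ and
the vertices $(g,h')$ with $hh'\in E(H)$. If $I,I'$ are disjoint independent sets of $G$ and
$J,J'$ are disjoint independent sets of $H$, we call $(I\times J)\cup(I'\times J')$ a
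{\it diagonal}. A diagonal is independent, because each of its two parts is independent and
vertices from different parts differ in both coordinates.

A set $S$ {\it dominates} a set $R$ disjoint from it if each vertex of $R$ has a neighbor
in~$S$. We write $A\sd B$ for $(A-B)\cup(B-A)$. For any two maximal independent sets $A$ and
$B$ of a graph,
\begin{equation} \label{eq:dom}
B-A \ \text{ dominates } \ A-B,
\end{equation}
since a vertex of $A-B$ has a neighbor in $B$ and has none in $A$.

A graph that is not well-covered may fail to have two {\it disjoint} maximal independent sets
of different sizes; $K_{3,3}$ with one edge deleted is an example. The next lemma provides a
substitute that always exists.

\begin{lem} \label{lem:split}
If $G$ is not well-covered, then it has maximal independent sets $A_1,A_2$ with $|A_1|>|A_2|$
such that $A_1\cup A_2$ is the disjoint union of sets $I_1\subseteq A_1$ and
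$I_2\subseteq A_2$, each of which dominates $V(G)-(A_1\cup A_2)$.
\end{lem}

\begin{proof}
Among all pairs of maximal independent sets of different sizes choose $A_1,A_2$ with
$|A_1\sd A_2|$ largest, numbered so that $|A_1|>|A_2|$. Put $P_1=A_1-A_2$, $P_2=A_2-A_1$ and
$R=V(G)-(A_1\cup A_2)$. If $P_1$ dominates $R$, take $(I_1,I_2)=(P_1,A_2)$. If $P_2$ does,
take $(I_1,I_2)=(A_1,P_2)$.

Suppose that neither does. Then for $i=1,2$ some maximal independent set $C_i$ contains $P_i$
and a vertex of $R$. By~\eqref{eq:dom}, $C_1$ misses $P_2$ and $C_2$ misses $P_1$. Hence
$C_1\sd A_2$ contains $P_1\cup P_2=A_1\sd A_2$ as well as a vertex of $R$, and our choice
forces $|C_1|=|A_2|$. In the same way $|C_2|=|A_1|$, and so $|C_1|<|C_2|$. Our choice now
forces equality in both of the inclusions $P_1\subseteq C_1-C_2$ and $P_2\subseteq C_2-C_1$.
But then $|C_1|-|C_2|=|P_1|-|P_2|=|A_1|-|A_2|>0$, a contradiction.
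\end{proof}

\section{Main Result} \label{sec:main}

We apply the lemma to each factor and exchange one diagonal for a larger one.

\begin{restated}
If neither of the graphs $G$ and $H$ is well-covered, then $G\cp H$ is not well-covered.
\end{restated}

\begin{proof}
Let $A_1,A_2,I_1,I_2$ be the sets that Lemma~\ref{lem:split} gives for $G$, and let
$B_1,B_2,J_1,J_2$ be the corresponding sets for $H$. For $i=1,2$ put $P_i=A_i-A_{3-i}$ and
$Q_i=B_i-B_{3-i}$, so that $P_i\subseteq I_i$ and $Q_i\subseteq J_i$. Let $M$ be any maximal
independent set of $G\cp H$ containing the diagonal $(I_1\times J_2)\cup(I_2\times J_1)$, and
consider the diagonals
\[
X=(P_1\times Q_1)\cup(P_2\times Q_2)
\qquad\text{and}\qquad
Y=(P_1\times Q_2)\cup(P_2\times Q_1).
\]
We have $Y\subseteq M$. By~\eqref{eq:dom}, $Y$ dominates $X$, and so $X$ is disjoint from $M$.
The set $M'=(M-Y)\cup X$ therefore satisfies
\[
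|M'|-|M|=|X|-|Y|=(|P_1|-|P_2|)(|Q_1|-|Q_2|)>0 .
\]

It remains to show that $M'$ is independent, that is, that no neighbor of a vertex
$(g,h)\in P_i\times Q_i$ lies in $M-Y$. The construction is symmetric in $G$ and $H$, so it
suffices to consider a neighbor $(g',h)$ with $gg'\in E(G)$. Note that $g'\notin A_i$. If
$g'\in A_{3-i}$, then $g'\in P_{3-i}$, and so $(g',h)\in Y$. Otherwise $g'$ lies outside
$A_1\cup A_2$ and hence has a neighbor in $I_{3-i}$. Then $(g',h)$ has a neighbor in
$I_{3-i}\times J_i\subseteq M$, and so $(g',h)\notin M$.

Thus $M'$ is an independent set larger than the maximal independent set $M$, and $G\cp H$ is
not well-covered.
\end{proof}

\end{document}
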